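\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}

\newtheorem*{LAC}{The Linear Arboricity Conjecture (LAC)}
\newtheorem*{LLAC}{The List Linear Arboricity Conjecture (LLAC)}
\newtheorem*{LLL}{Lov\'asz Local Lemma}
\newtheorem*{CB}{Chernoff's Bound}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}

\title{\bf The List Linear Arboricity of Graphs via Random Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge coloring is \emph{linear} if each of its color classes is a union of vertex-disjoint paths. In 1988, Alon showed that graphs of maximum degree $\D$ have linear colorings with $(1+o(1))\frac{\D}{2}$ colors. In 2017, Kim and Postle extended this to list coloring, assuming only a bound on the color degrees. We give a short proof of their theorem. Each vertex receives a random level in each color, and an edge keeps a color only if its ends lie on consecutive levels. One application of Kahn's theorem on list edge coloring then finishes the proof, with no cycles to remove. The same argument determines the asymptotically optimal list size when the paths may have at most $k$ edges, for every fixed $k$.
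\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A union of vertex-disjoint paths is called a \emph{linear forest}. Following Harary~\cite{Harary}, the \emph{linear arboricity} $la(G)$ is the least number of linear forests into which $E(G)$ can be partitioned. The central problem about this parameter is due to Akiyama, Exoo and Harary~\cite{AEH}.

\begin{LAC}
If $G$ has maximum degree $\D$, then $la(G)\le\left\lceil\frac{\D+1}{2}\right\rceil$.
\end{LAC}

Alon~\cite{Alon} showed that $la(G)\le(1+o(1))\frac{\D}{2}$. Alon, Teague and Wormald~\cite{ATW} gave another proof, which was refined by Ferber, Fox and Jain~\cite{FFJ}. A recent preprint~\cite{Large} announces a proof of the LAC for large $\D$.

Our subject is the list version. Let $L=(L(e):e\in E(G))$ assign a list of colors to each edge, and write $|L|$ for the size of a smallest list. A choice of one color from each list is an \emph{$L$-coloring} if all color classes are matchings, and a \emph{linear $L$-coloring} if they are all linear forests. Let $lla(G)$ be the least $\ell$ such that $G$ has a linear $L$-coloring whenever $|L|\ge\ell$. An and Wu (see~\cite{AW}) conjectured the following.

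\begin{LLAC}
If $G$ has maximum degree $\D$, then $lla(G)=la(G)\le\left\lceil\frac{\D+1}{2}\right\rceil$.
\end{LLAC}

Kim and Postle~\cite{KP} established this asymptotically, in a form that does not restrict the degrees of $G$. For a vertex $v$, let $L(v)$ be the union of the lists of the edges at $v$. The \emph{color degree} $d_G^L(v,c)$ counts the edges at $v$ whose lists contain $c$, and $\D_G^L$ is the largest color degree.

\begin{THM}[Kim and Postle~\cite{KP}]\label{THM:main}
Let $\e>0$ and let $d$ be sufficiently large in terms of $\e$. A graph $G$ has a linear $L$-coloring whenever
\begin{itemize}
\item $|L|\ge(1+\e)\frac d2$, and
\item $\D_G^L\le d$.
\end{itemize}
\end{THM}

In particular, $lla(G)\le(1+o(1))\frac{\D}{2}$. Lang and Postle~\cite{LP} later sharpened this bound to $\frac{\D}{2}+3\sqrt{\D}\log^4\D$ for large $\D$, and Shi and Hu~\cite{SH} adapted their method to digraphs. The purpose of this paper is to give a simpler proof of Theorem~\ref{THM:main}. We do not pursue the error term.

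\subsection{Relation to edge coloring}

Like the proof in~\cite{KP}, ours uses the color degree version of Kahn's theorem on proper edge colorings. It is implicit in~\cite{Kahn}, and it is the case of~\cite[Theorem~6]{BDLP} in which all weights equal $1/d$.

\begin{THM}[Kahn]\label{THM:kahn}
Let $\e>0$ and let $d$ be sufficiently large in terms of $\e$. A graph $G$ has an $L$-coloring whenever $|L|\ge(1+\e)d$ and $\D_G^L\le d$.
\end{THM}

Kim and Postle observed that if one applies this to two copies of each color and then merges the copies, lists of size $(1+\e)\frac d2$ yield color classes of maximum degree at most two. What remains, and what their proof is devoted to, is excluding monochromatic cycles. We do this with one short lemma.

\subsection{On paths of bounded length}

A \emph{linear $k$-forest} is a linear forest whose paths have at most $k$ edges each. Our argument gives the following stronger statement at no extra cost.

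\begin{THM}\label{THM:short}
Let $k$ be a positive integer, let $\e>0$, and let $d$ be sufficiently large in terms of $k$ and $\e$. If
\[
|L|\ge(1+\e)\frac{k+1}{2k}\,d\qquad\text{and}\qquad\D_G^L\le d,
\]
then $G$ has a linear $L$-coloring in which every color class is a linear $k$-forest.
\end{THM}

The constant $\frac{k+1}{2k}$ is best possible, even for identical lists: a $d$-regular graph on $n$ vertices has $\frac{dn}{2}$ edges, while a linear $k$-forest in it has at most $\frac{kn}{k+1}$. For identical lists, the theorem is due to Alon, Teague and Wormald~\cite{ATW}. We are not aware of an earlier proof for general lists, although Kim and Postle remark that their method can limit the paths to length $O(\log d/\log\log d)$.

The proof of Theorems~\ref{THM:main} and~\ref{THM:short} occupies Sections~\ref{SEC:idea} and~\ref{SEC:levels}, and uses two standard tools recalled in Section~\ref{SEC:pre}. Section~\ref{SEC:kahn} is optional. It proves Theorem~\ref{THM:kahn} from the same two tools, so that nothing else need be taken on trust.

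\section{Outline and Proof of Theorem~\ref{THM:main}}\label{SEC:proof}

\subsection{Overview of earlier proofs}

Kim and Postle, following Alon, allow cycles to form and then break them. Their proof has five steps:
\begin{itemize}
\item[(1)] reserve a random set of colors at each vertex;
\item[(2)] thin the remaining lists so that each color is available on a graph of large girth;
\item[(3)] apply Theorem~\ref{THM:kahn} to obtain color classes of maximum degree at most two;
\item[(4)] select a sparse set of edges meeting all monochromatic cycles;
\item[(5)] apply Theorem~\ref{THM:kahn} again to recolor these edges from the reserve.
\end{itemize}
Steps (1), (2) and (4) are separate probabilistic arguments, with the general Local Lemma used in (2) and Talagrand's inequality in (4). Lang and Postle instead work inside the iterative coloring procedure behind Kahn's theorem. They too reserve colors, and in every round they track the paths that might close into cycles.

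For ordinary linear arboricity, Alon, Teague and Wormald~\cite{ATW} avoid cycles altogether (see also the exposition in~\cite{FFJ}). They split $V(G)$ at random into parts and decompose the complete graph on these parts into Hamilton paths. Along each Hamilton path, a union of matchings, one between each two consecutive parts, is a linear forest. This is the idea that we borrow.

\subsection{Obstacles for list coloring}

That construction uses one partition for all colors and dedicates each color to one Hamilton path. Neither choice suits arbitrary lists. The list of an edge may consist entirely of colors dedicated to the wrong paths. Moreover, when only color degrees are bounded, a single partition need not split the neighborhoods evenly in every color.

\subsection{Removing the obstacles}\label{SEC:idea}

We give each color its own ordered partition. An edge then loses most of its list, but the color degrees fall as well, and Theorem~\ref{THM:kahn} depends only on the ratio of the two. That one may thin the lists separately in each color for this reason is an idea from step (2) of~\cite{KP}. Here the random choices are made at vertices rather than at edges, and this makes steps (1), (4) and (5), and all counting of cycles, unnecessary.

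Fix a positive integer $k$. A \emph{level assignment} $h$ gives each vertex $v$ a level $h_c(v)\in\{0,1,\dots,k\}$ for each color $c\in L(v)$. It defines new lists
\[
L_h(uv)=\bigl\{(c,i)\;:\;c\in L(uv),\ 1\le i\le k,\ \{h_c(u),h_c(v)\}=\{i-1,i\}\bigr\}.
\]

\begin{LEM}\label{LEM:paths}
If $G$ has an $L_h$-coloring, then it has a linear $L$-coloring in which every color class is a linear $k$-forest.
\end{LEM}

\begin{proof}
Let $\phi$ be an $L_h$-coloring, and give $e$ the color $c\in L(e)$ when $\phi(e)=(c,i)$ for some $i$. Fix $c$, let $H$ be the graph formed by the edges of color $c$, and measure levels by $h_c$. An edge of $H$ at a vertex of level $i$ either leads to level $i-1$ and has $\phi$-color $(c,i)$, or leads to level $i+1$ and has $\phi$-color $(c,i+1)$. As $\phi$ is proper, each vertex has at most one lower and at most one higher neighbor in $H$.

Thus $H$ has maximum degree at most two. It has no cycle, since a highest vertex of a cycle would have two lower neighbors. Finally, the levels along any path of $H$ are strictly monotone, so the path has at most $k$ edges.
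\end{proof}

The only probabilistic step is the next lemma, proved in Section~\ref{SEC:levels}. It says that list sizes and color degrees can be kept close to what one expects for random levels.

\begin{LEM}\label{LEM:levels}
Let $d$ be sufficiently large in terms of $k$. If all lists of $L$ have the same size $\ell\le2d$ and $\D_G^L\le d$, then some level assignment $h$ satisfies
\[
|L_h|\ge\frac{2k\ell}{(k+1)^2}-d^{2/3}\qquad\text{and}\qquad\D_G^{L_h}\le\frac{d}{k+1}+d^{2/3}.
\]
\end{LEM}

\begin{proof}[Proof of Theorem~\ref{THM:short}]
We may assume that $\e<1$. Deleting colors from lists does not increase color degrees, so we may also assume that all lists have size $\ell=\left\lceil(1+\e)\frac{k+1}{2k}d\right\rceil\le2d$. Take $h$ from Lemma~\ref{LEM:levels} and put $D=\frac{d}{k+1}+d^{2/3}$. Then $\D_G^{L_h}\le D$ and, as $d$ is large,
\[
|L_h|\ge(1+\e)\frac{d}{k+1}-d^{2/3}\ge\left(1+\frac\e2\right)D.
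\]
Theorem~\ref{THM:kahn}, applied with $\frac\e2$ and $D$, gives an $L_h$-coloring of $G$. Now apply Lemma~\ref{LEM:paths}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Choose $k$ so that $\left(1+\frac\e2\right)\frac{k+1}{k}\le1+\e$, and apply Theorem~\ref{THM:short} with $k$ and $\frac\e2$.
\end{proof}

\section{Probabilistic Preliminaries}\label{SEC:pre}

Write $B(n,p)$ for the binomial distribution. We use Chernoff's Bound in the form given by Hoeffding~\cite{Hoeffding}.

\begin{CB}
If $X\sim B(n,p)$ and $t>0$, then $\PR(|X-np|>t)\le2\exp(-2t^2/n)$.
\end{CB}

We also use the symmetric Local Lemma~\cite{EL}, stated for independent trials.

\begin{LLL}
Consider independent trials and finitely many events, each of probability at most $p$. Suppose that each event is determined by a specified set of at most $m$ trials, and that each trial is specified for at most $n$ events, where $m,n\ge1$. If $4pmn\le1$, then some outcome avoids all the events.
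\end{LLL}

This follows from the usual statement, since an event shares a trial with at most $mn$ others and is mutually independent of the rest.

\section{Choosing Levels}\label{SEC:levels}

\begin{proof}[Proof of Lemma~\ref{LEM:levels}]
Choose all levels $h_c(v)$ independently and uniformly from $\{0,\dots,k\}$. Of the $(k+1)^2$ ordered pairs of levels, exactly $2k$ are consecutive. Hence, for each edge $e$,
\[
|L_h(e)|\sim B\left(\ell,\frac{2k}{(k+1)^2}\right).
\]
For a vertex $v$, a color $c\in L(v)$ and a level $j$, let $N(v,c,j)$ count the edges $vw$ with $c\in L(vw)$ and $h_c(w)=j$. Since $G$ is simple,
\[
N(v,c,j)\sim B\left(d_G^L(v,c),\frac1{k+1}\right).
\]
For each of these random variables, consider the event that it differs from its mean by more than $d^{2/3}$. By Chernoff's Bound, each event has probability at most $2\exp(-d^{1/3})$.

Each event is determined by at most $\max\{2\ell,d\}\le4d$ trials. The trial $h_c(w)$ is used only by $|L_h(vw)|$ and $N(v,c,0),\dots,N(v,c,k)$, where $vw$ ranges over the at most $d$ edges at $w$ whose lists contain $c$. So it is used by at most $(k+2)d$ events. For large $d$ we have
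\[
4\cdot2\exp(-d^{1/3})\cdot4d\cdot(k+2)d\le1,
\]
and the Local Lemma gives an $h$ avoiding all the events.

The bound on $|L_h|$ is immediate. If $(c,i)\in L_h(v)$, then $h_c(v)$ is one of $i-1$ and $i$; let $j$ be the other. The color degree of $v$ with respect to $(c,i)$ is then $N(v,c,j)\le\frac{d}{k+1}+d^{2/3}$.
\end{proof}

This completes the proof of Theorems~\ref{THM:main} and~\ref{THM:short}.

\section{Proving Kahn's Theorem}\label{SEC:kahn}

We close with a proof of Theorem~\ref{THM:kahn} for the reader who prefers not to quote it. The method is not new. We use a wasteful coloring procedure as in~\cite{RS,KKO}, with independent trials for edge--color pairs as in~\cite{MP,BDLP}. The tail estimate is the moment argument of~\cite{SSS}, and the last step is that of~\cite{Reed}. One round of the procedure gives the following.

\begin{LEM}\label{LEM:round}
For each $0<\e<1$ there are constants $0<\beta<\alpha<1$ with the following property. Let $d$ and $\ell$ be sufficiently large integers with $(1+\e)d\le\ell\le16d$, and suppose that $|L|\ge\ell$ and $\D_G^L\le d$. Then there is a subgraph $G'$ of $G$ with lists $L'$ such that $|L'|\ge\alpha\ell$, $\D_{G'}^{L'}\le\beta d$, and every $L'$-coloring of $G'$ extends to an $L$-coloring of $G$.
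\end{LEM}

\begin{proof}[Proof of Theorem~\ref{THM:kahn}]
Assume that $\e<1$, and put $\ell_0=\lceil(1+\e)d\rceil$ and $d_0=\lfloor d\rfloor$. As long as $\ell_i<16d_i$, apply Lemma~\ref{LEM:round} and pass to $G'$ and $L'$, with parameters $\ell_{i+1}=\lceil\alpha\ell_i\rceil$ and $d_{i+1}=\lfloor\beta d_i\rfloor$. Each round multiplies $\ell_i/d_i$ by at least $\alpha/\beta>1$. So the number of rounds is bounded in terms of $\e$, and every $d_i$ is large if $d$ is.

It therefore suffices to treat the case in which $\D_G^L\le d$ and all lists have the same size $\ell\ge16d$. Color the edges independently and uniformly from their lists. For each two adjacent edges and each color common to their lists, the event that both receive this color has probability $\ell^{-2}$. The Local Lemma applies with $m=2$ and $n=2d\ell$, and gives an $L$-coloring.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:round}]
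Fix $\delta>0$ with $(1+\e)\exp(-2\delta)>1$. We can then choose $\alpha$ and $\beta$ so that
\[
b:=\exp\bigl(-\delta-(1+\e)\delta\exp(-2\delta)\bigr)<\beta<\alpha<\exp(-2\delta).
\]
Asymptotic notation refers to $d\to\infty$ with these constants fixed. Put $p=\delta/d$ and $q=(1-p)^d=\exp(-\delta)+o(1)$. We may assume that all lists have size $\ell$.

For each color $c$, form a graph $G_c$ from the edges whose lists contain $c$, adding pendant edges to new vertices until every vertex of $G$ has degree $d$ in $G_c$. Mark each edge of $G_c$ with probability $p$, independently over all edges and colors. Call a vertex \emph{$c$-free} if it lies on no marked edge of $G_c$. Let $M_c$ be the matching consisting of the edges of $G$ that are marked in $G_c$ and meet no other marked edge of $G_c$.

Give each edge $e\in\bigcup_cM_c$ some color $c$ with $e\in M_c$, and let $G'$ consist of the other edges of $G$. For every edge $e$ of $G$, let $L'(e)$ be the set of $c\in L(e)$ for which both ends of $e$ are $c$-free. Any $L'$-coloring of $G'$ then completes an $L$-coloring of $G$.

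\medskip\noindent\emph{List sizes.}
Let $A(e)$ be the event that $|L'(e)|<\alpha\ell$. We have $|L'(e)|\sim B(\ell,(1-p)^{2d-1})$, and $(1-p)^{2d-1}\to\exp(-2\delta)>\alpha$. So $\PR(A(e))\le\exp(-\Omega(d))$ by Chernoff's Bound.

\medskip\noindent\emph{Color degrees.}
Fix $v$ and $c\in L(v)$, let $X=d_{G'}^{L'}(v,c)$, and let $A(v,c)$ be the event that $X>\beta d$. Put $t=\lfloor\sqrt d\rfloor$, and consider a set $S$ of $t$ edges $e$ of $G$ at $v$ with $c\in L(e)$. If $X$ counts every edge of $S$, then
\begin{itemize}
\item[(i)] the $t$ ends of these edges other than $v$ are $c$-free, and
\item[(ii)] $S\cap M_{c'}=\emptyset$ for every color $c'\ne c$.
\end{itemize}
The vertices in (i) meet at least $td-\binom t2\ge(t-1)d$ edges of $G_c$, so (i) has probability at most $q^{t-1}$. For (ii), suppose that $c'$ lies in $L(e)$ for exactly $s_{c'}$ edges $e\in S$. Each of them is in $M_{c'}$ with probability $p(1-p)^{2d-2}\ge pq^2$, and these events are disjoint because the edges share $v$. Hence
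\[
\PR(S\cap M_{c'}=\emptyset)\le1-s_{c'}pq^2\le\exp(-s_{c'}pq^2).
\]
Different colors are independent and $\sum_{c'\ne c}s_{c'}=t(\ell-1)$. Since $\ell\ge(1+\e)d$, the probability that (i) and (ii) both hold is at most
\[
q^{t-1}\exp\bigl(-t(\ell-1)pq^2\bigr)\le(b+o(1))^t.
\]
Summing over ordered choices of $S$ gives $\E[X(X-1)\cdots(X-t+1)]\le d^t(b+o(1))^t$. As $b<\beta$, Markov's inequality yields
\[
\PR(A(v,c))\le\left(\frac{(b+o(1))d}{\beta d-t}\right)^t\le\exp\bigl(-\Omega(\sqrt d)\bigr).
\]

\medskip\noindent\emph{Dependencies.}
For $e\in E(G)$, let $T(e)$ be the set of marking trials $(f,c)$ in which $c\in L(e)$ and $f$ is an edge of $G_c$ containing an end of $e$. These at most $2d\ell$ trials determine $L'(e)$ and whether $e\in E(G')$. Each trial lies in $T(e)$ for at most $2d$ edges $e$. Each event is determined by at most $d$ of the sets $T(e)$, and $T(e)$ is needed only for $A(e)$ and the $2\ell$ events $A(v,c)$ with $v\in e$ and $c\in L(e)$. Thus we may take $m=2d^2\ell$ and $n=2d(2\ell+1)$ in the Local Lemma. Both are polynomially bounded in $d$, so for large $d$ some outcome avoids all the events, as required.
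\end{proof}

\end{document}
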